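# A $k^{q/(q-2)}/(\log k)^{1+o(1)}$ lower bound for $q$-query locally decodable codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every $q\ge3$, a binary $q$-query locally decodable code with message length $k$ and block length $n$ satisfies $k\le n^{1-2/q}(\log n)^{1-2/q+o(1)}$. The code need not be linear. The best previous bound was $k=O(n^{1-2/q}\log n)$, due to Kerenidis and de Wolf for even $q$ and to Janzer and Manohar for odd $q$.

## 1. Introduction

A code $\mathsf{Enc}:\{\pm1\}^k\to\{\pm1\}^n$ is a *$(q,\delta,\varepsilon)$-locally decodable code* (LDC) if a randomized decoder can recover any chosen message bit $b_i$, with probability at least $1/2+\varepsilon$, by reading at most $q$ positions of any word within distance $\delta n$ of $\mathsf{Enc}(b)$. We treat $q,\delta,\varepsilon$ as constants.

**Previous results.** Improving on Katz and Trevisan [KT], Kerenidis and de Wolf [KdW] proved for even $q$ that
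$$k=O(n^{1-2/q}\log n),\qquad\text{equivalently}\qquad n=\Omega\big((k/\log k)^{q/(q-2)}\big).\tag{1}$$
For $q=3$, Alrabiah, Guruswami, Kothari and Manohar [AGKM] obtained (1) up to further logarithms, and [HKMMS] obtained (1) for linear codes. For all odd $q$, Basu, Hsieh, Kothari and Lin [BHKL] proved $k=O(n^{1-2/q}\log^4n)$, with $\log^2n$ for linear codes. Concurrently, Janzer and Manohar [JM] proved (1) for all odd $q$. To our knowledge, (1) is the best known bound for every $q\ge3$, even for linear codes.

**Theorem 1.** Fix $q\ge3$ and $\delta,\varepsilon>0$. Every binary $(q,\delta,\varepsilon)$-LDC satisfies
$$k\le (n\log n)^{1-2/q}\exp\big(O(\sqrt{\log\log n})\big).$$
Consequently $n\ge k^{q/(q-2)}/(\log k)^{1+o(1)}$.

| Queries | Previous lower bound on $n$ | Theorem 1 |
|---|---|---|
| 3 | $k^3/\log^3k$ | $k^3/(\log k)^{1+o(1)}$ |
| 4 | $k^2/\log^2k$ | $k^2/(\log k)^{1+o(1)}$ |
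| $q$ | $(k/\log k)^{q/(q-2)}$ | $k^{q/(q-2)}/(\log k)^{1+o(1)}$ |

The gain is a power of $\log k$; the polynomial exponent is unchanged. Woodruff [W] obtained a comparable saving for odd $q$ in the older bound with exponent $(q+1)/(q-1)$.

The scale $(n\log n)^{1-2/q}$ also arises from the recently proved hypergraph Moore bound [BKNPW, SH]. That bound gives an even cover of size $O(nk^{-2/(q-2)}\log n)$ among $nk$ hyperedges, and this size drops to $k$ at the same scale. The Moore bound does not control which message bits the cover involves, and we do not use it.

**Method.** The known proofs use Kikuchi graphs [WAM, GKM], whose vertices consist of $\ell=pn$ codeword positions. They need both $k\gg\ell\log n$ and $np^{q/2}\gtrsim1$. We take $np^{q/2}=1/\log n$, so the second condition fails.

We recover the loss by using paths of decoding constraints. Each edge of a path gains a factor $C=kp^{(q-2)/2}$, provided that few paths look alike on one side of the Kikuchi graph. The usual way to control these multiplicities loses a logarithm per edge, which exceeds the gain. Our Lemma 4 loses only $\sqrt C$, so paths of length about $\sqrt{\log\log n}$ suffice.

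The XOR formulation and the random bipartition of the colors come from [AGKM]. Treating heavy tuples as new variables comes from [GKM, JM], and Lemma 5 is a version of the bipartite argument in [JM]. Long chains of constraints were used for locally correctable codes in [KM].

## 2. Reduction and notation

A *colored hypergraph* $E$ is a set of edges $e$, each with coordinates $e(1),\dots,e(q)\in[n]$ and a color $c(e)\in[k]$. We require that an edge is determined by its color and any one coordinate. For uniform $b\in\{\pm1\}^k$ and functions $x_a:[n]\to[-1,1]$, put
$$\Psi_E(x)=\frac1{nk}\sum_{e\in E}b_{c(e)}\prod_{a=1}^qx_a(e(a)),\qquad \operatorname{val}(E)=\mathbb E_b\max_x\Psi_E(x).$$

**Theorem 2.** Fix $q\ge3$ and $B\ge10$, and let $n$ be sufficiently large. Let $r$ be the least even integer with $r\ge\sqrt{\ln\ln n}$, and let $k=\lceil e^{Br}(n\ln n)^{1-2/q}\rceil$. Then every colored hypergraph has $\operatorname{val}(E)=O(e^{-\kappa B})$. Here $\kappa>0$ and the implied constant depend only on $q$.

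*Proof of Theorem 1.* We use the standard normal form [Y, Lemma 6.2]. It gives a code $\mathsf{Enc}'$ of length $n'=O(n)$ and $q$-uniform matchings $\mathcal H_1,\dots,\mathcal H_k$, each of size at least $\delta'n'$, such that
$$\mathbb E_b\Big[b_i\prod_{v\in e}\mathsf{Enc}'(b)_v\Big]\ge\varepsilon'\qquad(e\in\mathcal H_i).$$
The constants $\delta',\varepsilon'>0$ depend only on $q,\delta,\varepsilon$. If $n'$ is bounded then so is $k$, by Bessel's inequality, so assume $n'$ is large.

Order each hyperedge arbitrarily. Any nonempty subcollection of the matchings then forms a colored hypergraph of value at least $\delta'\varepsilon'$. Theorem 2 with a large constant $B$ gives the bound on $k$. The bound on $n$ follows because either $n\ge k^3$ or $\log n\le3\log k$. ∎

The rest of the paper proves Theorem 2. Set
$$\lambda=\ln n,\quad s=(n\lambda)^{1/q},\quad p=s^{-2},\quad \ell=np,\quad C=k/s^{q-2},\quad D=\sqrt C.$$
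Thus
$$n=s^q/\lambda,\qquad \ell=s^{q-2}/\lambda,\qquad k=C\ell\lambda,\qquad C\ge e^{Br},\qquad \lambda^{O(r)}=s^{o(1)}.$$
From now on, implied constants depend only on $q$. Norms and inner products of functions on $[n]$ use the uniform probability measure.

**Systems.** A *system* is a finite set $\Omega$ with the following data.

- Each member $\omega$ has a color list $(c_1,\dots,c_t)\in[k]^t$, and at most $n$ members share a list. We write $c=c_1$ and $b_\omega=\prod_ib_{c_i}$.
- Each member has mass $\mu(\omega)=1/(nk^t)$. Hence $\mu(\Omega)\le1$ and $\mu\{c=j\}\le1/k$.
- There is a nonempty set $I$ of *slots*. Each slot $a$ is a function $\omega\mapsto\omega_a$.

We always have $t,|I|=O(r)$. Define
$$\operatorname{val}(\Omega)=\mathbb E_b\max_x\sum_{\omega\in\Omega}\mu(\omega)\,b_\omega\prod_{a\in I}x_a(\omega_a),$$
where the $x_a$ take values in $[-1,1]$. The maximum is attained by $\pm1$-valued functions. A colored hypergraph is a system with $t=1$. *Merging* several slots into one tuple-valued slot can only increase the value.

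A number is *small* if it is at most $2^{O(r)}C^{-\Omega(1)}$. A system is *negligible* if every subset of it has small value. Subsets never depend on $b$. A union of $2^{O(r)}$ negligible subsets of a system is negligible, and the square root of a small number is small. We nest these operations only boundedly many times.

For functions $Z_1,Z_2,\dots$ on $\Omega$, let $\mu[Z_1,Z_2,\dots]$ be the largest mass of a set on which they are all constant. Inside these brackets, a set $F$ of slots stands for the tuple $\omega_F$.

A *split* is a partition $I=I^-\sqcup I^+$ together with weights $p_a>0$ such that slot $a$ takes at most $\ell/p_a$ values. Unmerged slots take values in $[n]$ and always have weight $p$. Put $p_F=\prod_{a\in F}p_a$. A set of slots is *one-sided* if it lies in $I^-$ or in $I^+$.

## 3. Two spectral bounds

**Lemma 3.** Suppose a system has a split with $k\mu[c,F]\le p_F$ for every nonempty one-sided $F$. Then it is negligible.

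**Lemma 4.** Suppose a system has one arbitrary slot $Z$ and a set $I^+$ of further slots with values in $[n]$. Suppose that

1. $\mu\{c=j,\ Z=z\}\le\mu\{Z=z\}/D$ for all $j,z$;
2. $k\mu[c,F]\le s^{-1/2}p^{|F|}$ for every nonempty $F\subseteq I^+$.

Then the system is negligible.

We use two standard inequalities [T, Theorems 4.1.1 and 5.1.1]. For fixed matrices $A_j$ with at most $N$ rows and columns in total,
$$\mathbb E\Big\|\sum_jb_jA_j\Big\|\le\Big(2\ln N\sum_j\|A_j\|^2\Big)^{1/2}.\tag{2}$$
For independent positive semidefinite matrices $X_g$ of dimension at most $N$ and norm at most $R$, and for any $y>0$,
$$\mathbb E\Big\|\sum_gX_g\Big\|\le\frac1y\Big(e^y\Big\|\mathbb E\sum_gX_g\Big\|+R\ln N\Big).\tag{3}$$

**A common construction.** Fix a subset $\Omega'$ of the system, an integer $L\ge1$, and for each slot $a$ a probability distribution $\pi_a$ that is positive on its values. In Lemma 4, take $I^-=\{Z\}$.

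Given $\omega\in\Omega'$, draw for each slot a *short list* of $L-1$ independent samples from $\pi_a$. Insert $\omega_a$ at a uniformly random position to obtain a *long list*. Let $S$ consist of the long lists for $I^-$ and the short lists for $I^+$. Let $T$ consist of the other lists. Together with $\mu$, this defines a measure $\nu$ on triples $(\omega,S,T)$.

Let $\alpha$ and $\beta$ be the laws that $S$ and $T$ would have if all their entries were independent samples. In both applications, the total number $N$ of possible $S$ and $T$ satisfies $\ln N=O(Lr^2\lambda)$.

Write $\#_a(v)$ for the number of occurrences of $v$ in the $a$-th list. Given $\omega$, the law of $S$ has density $\prod_{a\in I^-}\#_a(\omega_a)/(L\pi_a(\omega_a))$ with respect to $\alpha$. Also,
$$\mathbb E_\alpha[\#_a(v)\#_a(v')]\le L^2\pi_a(v)\pi_a(v')+L\pi_a(v)\mathbf 1_{v=v'}.$$
Expanding the square therefore gives, for every $U\subseteq\Omega'$,
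$$\sum_S\frac{\nu(U,S)^2}{\alpha(S)}\le\sum_{F\subseteq I^-}\sum_z\frac{\mu(U\cap\{\omega_F=z\})^2}{\prod_{a\in F}L\pi_a(z_a)}.\tag{4}$$
The same holds for $T,\beta,I^+$. We abbreviate $\nu(\{c=j\},S)$ to $\nu(j,S)$.

Suppose we delete triples of total mass $\zeta$. Also delete those whose color list has a repetition, which have mass at most $t^2/k$. Choose a uniformly random subset $J\subseteq[k]$. For $j\in J$, define
$$A_j(S,T)=\frac{1}{\sqrt{\alpha(S)\beta(T)}}\sum_\omega\nu(\omega,S,T)\,b_{c_2}\cdots b_{c_t},$$
summing over surviving triples with $c_1=j$ and $c_2,\dots,c_t\notin J$. Put $A_j=0$ for $j\notin J$. Each surviving triple is included with probability $2^{-t}$.

For $\pm1$-valued $x$, the product $\prod_ax_a(\omega_a)$ equals the product of $x$ over all entries of $S$ and $T$, since the sampled entries cancel. Hence
$$\operatorname{val}(\Omega')\le\zeta+t^2/k+2^t\,\mathbb E\Big\|\sum_jb_jA_j\Big\|.\tag{5}$$
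We condition on $J$ and on the signs outside $J$, which fixes the $A_j$.

Finally, we use the Schur test. Suppose a matrix is formed in this way, with arbitrary signs, from triples having mass at most $w\alpha(S)$ in each row and at most $w'\beta(T)$ in each column. By Cauchy–Schwarz, its norm is at most $\sqrt{ww'}$.

*Proof of Lemma 3.* Take $L=\lceil\ell\rceil$ and let $\pi_a$ be uniform on the values of slot $a$, so that $L\pi_a\ge p_a$. By (4), $\sum_{j,S}\nu(j,S)^2/\alpha(S)\le2^{|I|}/k$, and likewise for $T$.

Put $K=C^{1/4}$. Delete the triples with $\nu(c,S)>K\alpha(S)/k$ or $\nu(c,T)>K\beta(T)/k$. By Markov's inequality, $\zeta\le2^{|I|+1}/K$. Now $\|A_j\|\le K/k$, so (2) bounds the expectation in (5) by $K\sqrt{2\ln N/k}=O(rK/\sqrt C)$. Thus $\operatorname{val}(\Omega')$ is small. ∎

*Proof of Lemma 4.* Put
$$\theta=s^{-1/(2|I|)},\qquad L=\lceil\theta\ell\rceil,\qquad G=\lceil LD\rceil.$$
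Since $\theta\ell\ge1$, we have $G\le4\theta\ell D\le k$. Let $\pi_Z(z)$ be proportional to $\mu\{Z=z\}$ in the full system, so that $\pi_Z(z)\ge\mu\{Z=z\}$. Let the other $\pi_a$ be uniform on $[n]$. The hypotheses and (4) give
$$\sum_{j,T}\frac{\nu(j,T)^2}{\beta(T)}\le\frac{2^{|I|}}k,\qquad \sum_S\frac{\nu(S)^2}{\alpha(S)}\le2,\qquad \sum_{j,S}\frac{\nu(j,S)^2}{\alpha(S)}\le\frac1k+\frac1{LD}\le\frac3G.$$

Partition the colors randomly into $G$ groups whose sizes differ by at most one. Two distinct colors share a group with probability at most $1/G$. By the last two inequalities, we can fix a partition with $\sum_{g,S}\nu(g,S)^2/\alpha(S)\le5/G$, where $\nu(g,S)=\sum_{j\in g}\nu(j,S)$.

Put $K=D^{1/4}$. Delete a triple with color $c$ in group $g$ if any of the following holds:
$$\nu(c,T)>K\beta(T)/k,\qquad \nu(S)>K\alpha(S),\qquad \nu(g,S)>K\alpha(S)/G.$$
Then $\zeta\le2^{O(r)}/K$.

Let $W_g=\sum_{j\in g}b_jA_j$. Each group has at most $2k/G$ colors, so the Schur test gives $\|W_g\|^2\le2K^2/G^2$. Applied to the concatenation $[A_1\ \cdots\ A_k]$, it also gives
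$$\Big\|\mathbb E\sum_gW_gW_g^\top\Big\|=\Big\|\sum_jA_jA_j^\top\Big\|\le K^2/k.$$
Use Cauchy–Schwarz, and then (3) with $y=\ln(1/\theta)=\Omega(\lambda/r)$:
$$\mathbb E\Big\|\sum_gW_g\Big\|^2\le G\,\mathbb E\Big\|\sum_gW_gW_g^\top\Big\|\le\frac{K^2}y\Big(\frac G{\theta k}+\frac{2\ln N}G\Big)=O\Big(\frac{r^3K^2}D\Big).$$
The factor $\lambda$ in $\ln N$ has been cancelled by $y$. By (5), $\operatorname{val}(\Omega')$ is small. ∎

## 4. Gadgets

A *gadget* is a system with a split and a *root* $u(\omega)\in[n]$, such that the root and the color list determine $\omega$. The root is not a slot. For a given $b$, the gadget's *outputs* are the functions
$$f(v)=n\sum_{\omega:\,u(\omega)=v}\mu(\omega)\,b_\omega\prod_{a\in I}x_a(\omega_a).$$
They take values in $[-1,1]$. For a subset $U$ of a gadget, let $U^\bullet$ be the system obtained by adding the root as a slot. Then $\operatorname{val}(U^\bullet)=\mathbb E_b\max\|f\|_1$, the maximum being over the outputs of $U$.

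A gadget has *type* $(\sigma^-,\sigma^+)$ if
$$n\mu[u,F]\le\sigma^\pm p_F\quad\text{for all }F\subseteq I^\pm.$$
It is *$\gamma$-diffuse* if $\mu[F]\le\gamma p_F$ for all nonempty one-sided $F$. Both properties pass to subsets.

**Lemma 5 (pruning).** Let $\tau^\pm\ge\ell$ and $\gamma\le1$. Suppose a gadget satisfies
$$nk\,\mu[u,c,F]\le\tau^\pm p_F\quad(F\subseteq I^\pm),\tag{6}$$
$$k\,\mu[c,F]\le\gamma p_F\quad(F\text{ nonempty and one-sided}).\tag{7}$$
Then we can delete a set $U$, with $U^\bullet$ negligible, and leave a $\gamma$-diffuse gadget of type $(\tau^-/\ell,\tau^+/\ell)$.

*Proof.* For nonempty $F\subseteq I^\pm$, let $U_F$ consist of the members whose value of $(u,\omega_F)$ has mass greater than $\tau^\pm p_F/(n\ell)$. There are at most $n\ell/(\tau^\pm p_F)$ such values. So in $U_F^\bullet$ we may merge the root and $F$ into one slot of weight $\tau^\pm p_F/n$, on the side of $F$.

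The hypothesis of Lemma 3 follows from (6) for sets containing this slot, and from (7) for the others. Delete all the $U_F$. What remains has the stated type. Summing (7) over the colors shows that it is $\gamma$-diffuse. ∎

**Attaching gadgets to an edge.** Take a colored hypergraph and choose up to two coordinates $a_i$, with a gadget $\mathcal G_i$ for each. Form the system whose members consist of an edge $e$ and, for each $i$, a member of $\mathcal G_i$ with root $e(a_i)$. Concatenate the color lists, starting with $c(e)$, and keep the slots and splits of the $\mathcal G_i$. Optionally, make another coordinate of $e$ the root. The remaining coordinates of $e$ become slots, with $m^\pm$ of them in $I^\pm$.

**Lemma 6.** Suppose $\mathcal G_i$ is $\gamma_i$-diffuse of type $(\sigma_i^-,\sigma_i^+)$. If there is a root, then (6) holds with
$$\tau^\pm=s^{2m^\pm}\prod_i\sigma_i^\pm.$$
With or without a root, (7) holds with $\gamma$ equal to the largest of the numbers $\tau^\pm/n$, the $\gamma_i$, and, if two gadgets are attached, $\min(\gamma_1\sigma_2^\pm,\gamma_2\sigma_1^\pm)$.

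*Proof.* Let $F\subseteq I^\pm$ consist of $j$ coordinates of $e$ and sets $F_i$ of slots of $\mathcal G_i$. The members with a given $e$ and a given value of $\omega_F$ have mass at most
$$\frac1{nk}\prod_in\mu_i\{u=e(a_i),\ \omega_{F_i}=z_i\}\le\frac{s^{2j}p_F}{nk}\prod_i\sigma_i^\pm.\tag{8}$$
The root and $c$ determine $e$, which gives (6). If $j\ge1$, then $c$ and $\omega_F$ determine $e$, which gives (7) with $\tau^\pm/n$.

If $j=0$, sum the left side of (8) over the edges of one color. Each vertex occurs at most once as $e(a_i)$. So we may sum one factor with $F_i\neq\emptyset$ using diffuseness. The other factor, if present, is bounded by its type, or by 1 if its set of slots is empty. ∎

Call a gadget *efficient* if, for some $1\le\eta\le s^{1/10}$ and $\gamma=1/(\lambda^4\eta)$, it is $\gamma$-diffuse of type $(\eta,\gamma s^2)$. For comparison, an ordinary slot contributes $s^2$ to the product $\tau^-\tau^+$ in Lemma 6, whereas an efficient gadget contributes $s^2/\lambda^4$.

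**Lemma 7.** Let $\mathcal G$ be efficient, let $E'$ be any colored hypergraph, and let $a\in[q]$. Then
$$\mathbb E_b\max\{\Psi_{E'}(x):x_a\text{ is an output of }\mathcal G\}$$
is small.

*Proof.* Assume $a=1$ and put $h=\lfloor q/2\rfloor$. A bar denotes a gadget with its two sides exchanged. Perform the following attachments to $E'$, pruning by Lemma 5 after each row that has a root.

For even $q$:

| Result | Attached | Root | $(m^-,m^+)$ | $(\tau^-,\tau^+)$ | Constant in (7) |
|---|---|---|---|---|---|
| $\mathcal G_3$ | $\mathcal G$ at 1 | 3 | $(h-1,h-1)$ | $(\lambda\eta s^{q-2},\lambda\gamma s^q)$ | $\lambda^2\gamma$ |
| final | $\mathcal G$ at 1, $\overline{\mathcal G}_3$ at 3 | none | $(h-1,h-1)$ | both $s^q/\lambda^2$ | $1$ |

For odd $q$:

| Result | Attached | Root | $(m^-,m^+)$ | $(\tau^-,\tau^+)$ | Constant in (7) |
|---|---|---|---|---|---|
| $\mathcal G_2$ | $\mathcal G$ at 1 | 2 | $(h,h-1)$ | $(\eta s^{q-1},\gamma s^{q-1})$ | $\gamma$ |
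| $\mathcal G_3$ | $\mathcal G_2$ at 2 | 3 | $(h-1,h)$ | $(\lambda\eta s^{q-2},\lambda\gamma s^q)$ | $\lambda^2\gamma$ |
| $\mathcal G_4$ | $\mathcal G$ at 1, $\overline{\mathcal G}_3$ at 3 | 2 | $(h-1,h-1)$ | both $s^{q-1}/\lambda^2$ | $\lambda^{-2}$ |
| final | $\mathcal G_4$ at 2 | none | $(h,h)$ | both $s^q/\lambda$ | $1$ |

The last two columns are upper bounds given by Lemma 6. Dividing $\tau^\pm$ by $\ell$, the pruned gadgets $\mathcal G_2,\mathcal G_3,\mathcal G_4$ have types
$$(\lambda\eta s,\lambda\gamma s),\qquad(\lambda^2\eta,\lambda^2\gamma s^2),\qquad(s/\lambda,s/\lambda).$$
When two gadgets are attached, both minima in Lemma 6 are at most $\lambda^2\eta\gamma=\lambda^{-2}$. By Lemma 3, the final system has small value.

Now choose a maximizing $x$ for each $b$, and follow the rows in order. At a row with root $a$, write $\Psi_{E'}(x)=\langle x_a,g\rangle$, where $g$ is determined by the other coordinates. The current functions at the attachment coordinates are outputs of the attached gadgets. Hence $g$ is an output of the new gadget before pruning.

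Replace $x_a$ by the corresponding output $f$ after pruning. The new value of $\Psi_{E'}$ is
$$\langle f,g\rangle\ge\|g\|_2^2-\|f-g\|_1\ge\Psi_{E'}(x)^2-\|f-g\|_1,$$
and $\mathbb E_b\|f-g\|_1$ is small. So the square of the old expected value is at most the new expected value plus a small number.

After at most three replacements, the expected value is at most the value of the final system. Working backwards proves the lemma. ∎

## 5. Paths

A *path* is a sequence $(e_1,\dots,e_t)$ of edges of $E$ in which consecutive edges agree in a prescribed coordinate, where they are *glued*. An edge uses different coordinates for its two neighbors. Repeated edges are allowed. The slots are the unglued coordinates of the edges.

A path is determined by its color list and the value of any one slot. So the paths of a given shape form a system, and any slot can serve as a root.

**Lemma 8.**

(a) If $\mathcal B$ is a negligible family of paths, then so is the family of longer paths whose segment in a given position lies in $\mathcal B$.

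(b) Suppose a family of paths becomes an efficient gadget after choosing one slot as the root, possibly merging other slots, and choosing a split. Then the family is negligible.

*Proof.* (a) Take any subfamily, and fix the colors of all edges outside the segment. The segment now determines the path. The outside slots become functions of the segment's end vertices, and the outside signs become one common sign. So the sum defining the value is an average, over the outside colors, of such sums for subfamilies of $\mathcal B$.

(b) The hypothesis passes to subfamilies, so it suffices to bound the value. For each $b$, take optimal functions on the original slots, and let $f$ be the resulting output. The optimal sum is $\langle x_u,f\rangle\le\|f\|_2$, and $\|f\|_2^2$ is the same sum with $x_u$ replaced by $f$.

Fix the colors of all edges except the one containing the root. As in (a), this writes $\|f\|_2^2$ as an average of forms $\Psi_{E'}(x')$ with $f$ in one coordinate. The subhypergraphs $E'\subseteq E$ do not depend on $b$. By Lemma 7, $\mathbb E_b\|f\|_2^2$ is small. ∎

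Put $M=\lambda^8$ and $h=\lfloor q/2\rfloor$.

**Lemma 9 (cleaning).** After deleting a negligible set of edges from $E$, the following hold.

- **(C1)** For single edges, $\mu[F]\le Mp^{|F|}/\ell$ whenever $1\le|F|\le h$.
- **(C2)** If $q$ is odd, then for single edges, $n\mu[a,F]\le\lambda s\,p^{|F|}$ whenever $|F|\le h$ and $a\notin F$.
- **(C3)** If $q$ is odd, then for each gluing coordinate there is a negligible family of *bad* two-edge paths, closed under reversal. The other two-edge paths satisfy $\mu[F]\le Mp^{|F|}/\ell$ whenever $F$ consists of $h$ slots from each edge.

*Proof.* For odd $q$, apply Lemmas 6 and 5 with nothing attached, for every choice of root and every split with $m^\pm=h$. Here $\tau^\pm=s^{q-1}$. After the deletions, each of these single-edge gadgets is $(\lambda/s)$-diffuse of type $(\lambda s,\lambda s)$. This gives (C2).

Now consider single edges if $q$ is even, and two-edge paths if $q$ is odd. Let $F$ contain between 1 and $h$ slots of the first edge, and at most $h$ of the second if there is one.

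*Claim: any family on which $\omega_F$ takes at most $\ell/(Mp^{|F|})$ values is negligible.*

Enlarge $F$ to a set $I^+$ with exactly $h$ slots from each edge. Make another slot of the first edge the root, and put the remaining slots in $I^-$. By Lemma 6, we may take $(\tau^-,\tau^+)=(\lambda s^{q-2},\lambda s^q)$.

Restrict to the given family and merge $F$ into a slot of weight $Mp^{|F|}$. This improves $\tau^+$ to $\lambda s^q/M$. Indeed, sets containing the merged slot gain a factor $M$ in weight. The other subsets of $I^+$ omit a slot of the first edge, which saves a factor $s^2\ge M$ in (8).

The proof of Lemma 6 now gives (7) with $\gamma=\lambda^2/M=\lambda^{-6}$. After a negligible deletion, Lemma 5 leaves a $\lambda^{-6}$-diffuse gadget of type $(\lambda^2,\lambda^{-6}s^2)$. It is efficient with $\eta=\lambda^2$, so Lemma 8(b) proves the claim.

Call a value of $\omega_F$ *heavy* if its mass exceeds $Mp^{|F|}/\ell$. There are at most $\ell/(Mp^{|F|})$ heavy values. The claim therefore gives (C3), and (C1) for even $q$.

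For (C1) with odd $q$, let $E'$ be any set of edges with heavy $F$-values. Consider all two-edge paths in $E'$ glued at a fixed coordinate outside $F$. Their value is at least $\operatorname{val}(E')^2$ by Cauchy–Schwarz, and it is small by the claim. So the edges with heavy values are negligible, and we delete them. ∎

From now on, $E$ is the cleaned hypergraph. We study paths $(e_1,\dots,e_r)$ with vertices $u_0,\dots,u_r$, where
$$(u_{i-1},u_i)=\begin{cases}(e_i(1),e_i(2))&i\text{ odd},\\ (e_i(2),e_i(1))&i\text{ even}.\end{cases}$$
The slots of a segment are its two end vertices and coordinates $3,\dots,q$ of its edges. A segment is *good* if it contains no bad two-edge path. For even $q$, all segments are good.

For a set $F$ of slots, the *excess* of an edge is $2j-(q-2)$, where $j$ is the number of slots of $F$ in that edge. The excess of an interval of edges is the sum of their excesses. Call $F$ *admissible* if every interval has excess at most 2.

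**Lemma 10.** Consider the good segments in a fixed position of length $t$, with initial vertex $u$. Let $F$ be admissible.

(a) If $F\ne\emptyset$, then $\mu[F]\le M^tp^{|F|}/\ell$.

(b) If $u\notin F$ and every initial interval has excess at most 0, then $n\mu[u,F]\le M^tp^{|F|}$.

(c) If $u\notin F$ and every initial interval has excess at most 1, then $n\mu[u,F]\le\lambda sM^tp^{|F|}$.

*Proof.* (a) We use induction on $t$. The case $t=1$ is (C1). Cut the segment at the vertex $v$ after its $i$-th edge. Let $\mu',\mu''$ be the measures on the good segments on the two sides, and let $F',F''$ be the two parts of $F$. Then
$$\mu\{\omega_F=z\}\le n\sum_{w\in[n]}\mu'\{\omega_{F'}=z',\,v=w\}\;\mu''\{v=w,\,\omega_{F''}=z''\}.\tag{9}$$
If one part of $F$ is empty, its factor is at most $1/n$, and induction applies to the other part. So assume both parts are nonempty at every cut.

Let $\rho_i$ be the largest excess of an interval ending at edge $i$. Let $\rho_i'$ be the largest excess of an interval starting at edge $i+1$. If $\rho_i\le0$, then $F'\cup\{v\}$ is admissible. Since $np=\ell$, (9) and induction give
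$$\mu[F]\le n\mu'[F',v]\,\mu''[F'']\le M^tp^{|F|}/\ell.$$
The case $\rho_i'\le0$ is symmetric.

Admissibility gives $\rho_i+\rho_i'\le2$. So in the remaining case, $\rho_i=\rho_i'=1$ at every cut. The first edge then has excess 1, so $q$ is odd and every edge has odd excess. If $t\ge3$, then $\rho_2$ is the total excess of the first two edges. This is even, a contradiction. Hence $t=2$, both edges contain $h$ slots of $F$, and (C3) applies.

(b) Apply (a) to $F\cup\{u\}$.

(c) By (b), we may assume some initial interval has excess 1. Let the shortest one end at edge $i$. Then $q$ is odd and edge $i$ contains exactly $h$ slots of $F$. The segments before and after this edge both satisfy the hypothesis of (b), and (C2) applies to the edge itself. By (9), the quantity $n\mu[u,F]/p^{|F|}$ is submultiplicative under concatenation. Multiplying the three bounds gives (c). ∎

## 6. Proof of Theorem 2

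We show that the family of all paths of length $r$ is negligible. By (C3) and Lemma 8(a), it suffices to treat good paths.

Partition the coordinates $3,\dots,q$ into two fixed sets, of sizes $\lfloor(q-2)/2\rfloor$ and $\lceil(q-2)/2\rceil$. For odd $i$, call the corresponding sets of slots of $e_i$ $X_i$ and $Y_i$, respectively. For even $i$, exchange the names. Put
$$H=\{u_0\}\cup X_1\cup\dots\cup X_r,\qquad H'=Y_1\cup\dots\cup Y_r\cup\{u_r\}.$$
Both sets have size $r(q-2)/2+1$, and reversing the path exchanges them.

With $\chi=q\bmod2$, the excess sequences are
$$\begin{aligned}\textstyle\bigcup_iX_i&:\ (-\chi,\chi,\dots,-\chi,\chi),\\ H&:\ (2-\chi,\chi,\dots,-\chi,\chi),\\ H'&:\ (\chi,-\chi,\dots,\chi,2-\chi).\end{aligned}$$
So all subsets of $H$ and of $H'$ are admissible. For a proper subset of $H'$, every initial interval has excess at most 1. Lemma 10 gives
$$\mu[F]\le M^rp^{|F|}/\ell\qquad(\emptyset\ne F\subseteq H\text{ or }\emptyset\neq F\subseteq H'),\tag{10}$$
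$$n\mu[u_0,F]\le\lambda sM^rp^{|F|}\qquad(F\subsetneq H').\tag{11}$$

### Step 1: few paths share both $u_0$ and $H'$

Let $Z_i=(u_{i-1},Y_i,\dots,Y_r,u_r)$. By downward induction, we construct families $\Omega_i$ of good segments $(e_i,\dots,e_r)$ in which at most $D^{r-i+1}$ members share a value of $Z_i$. Start with the one-vertex segments $\Omega_{r+1}=[n]$ and $Z_{r+1}=u_r$.

Consider the good segments $(e_i,\dots,e_r)$ whose tail $(e_{i+1},\dots,e_r)$ lies in $\Omega_{i+1}$. Put a segment in $\mathcal B_i$ if more than $D^{r-i+1}$ of these segments share its value of $Z_i$. Otherwise, put it in $\Omega_i$.

We apply Lemma 4 to $\mathcal B_i$, with $Z_i$ merged into one slot and $I^+=X_i\cup\dots\cup X_r$. The color $c=c(e_i)$ and the value of $Z_i$ determine $e_i$, and hence $Z_{i+1}$. So at most $D^{r-i}$ members share both, which is hypothesis 1.

For hypothesis 2, let $\emptyset\ne F\subseteq I^+$ and $F'=F\setminus X_i$. Let $\mu'$ be the measure on good tails, which is uniform on $[n]$ when $i=r$.

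If $F=F'$, then since the tail and $c$ determine $e_i$, Lemma 10(a) gives
$$k\mu[c,F]\le\mu'[F']\le M^rp^{|F|}/\ell.$$
Otherwise, $c$ and $\omega_F$ determine $e_i$, so $k\mu[c,F]\le\mu'[u_i,F']$. For even $i$, Lemma 10(b) applies to the tail, and $p^{-|X_i|}\le s^{q-1}$. For odd $i$, Lemma 10(c) applies, and $p^{-|X_i|}\le s^{q-2}$.

In every case,
$$k\mu[c,F]\le\lambda^2M^rs^{-1}p^{|F|}\le s^{-1/2}p^{|F|}.$$
Thus each $\mathcal B_i$ is negligible. By Lemma 8(a), so is the family of good paths outside $\Omega_1$.

Delete these paths, and make the corresponding deletions in the reverse direction. Since $C^{r/2}\ge e^{Br^2/2}\ge\lambda^5$, the remaining family $\Omega$ satisfies
$$n\mu[u_0,H']\le(D/k)^r=C^{-r/2}s^2p^{|H'|}\le\lambda^{-5}s^2p^{|H'|}.\tag{12}$$
It also satisfies (10), (11), and the mirror images of (11) and (12).

### Step 2: root each path at its lighter end

For $\omega\in\Omega$, let $\eta\ge1$ be the least power of two such that
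$$\mu\{\omega'\in\Omega:\omega'_F=\omega_F\}\le\eta\,p^{|F|}/\ell\quad\text{for all nonempty }F\subseteq H.$$
Define $\eta'$ in the same way using $H'$. By (10), $\eta,\eta'\le2M^r=s^{o(1)}$.

If $\eta'>1$, choose a nonempty witness $Q\subseteq H'$ whose value has mass greater than $\eta'p^{|Q|}/(2\ell)$. Do the same for $\eta$. Partition $\Omega$ according to $\eta$, $\eta'$ and the witnesses. There are $2^{O(r)}$ classes.

Fix a class. By symmetry, assume $\eta\le\eta'$. Make $u_0$ the root, with $I^-=H\setminus\{u_0\}$ and $I^+=H'$. If $\eta>1$, merge $Q$ into one slot of weight $\eta p^{|Q|}/2$. This is a valid weight because $\omega_Q$ takes at most $2\ell/(\eta'p^{|Q|})$ values on the class. Whether or not we merge, no weight decreases, and
$$p_{I^+}\ge\tfrac12\eta\,p^{|H'|}.$$

Put $\gamma=1/(\lambda^4\eta)=s^{-o(1)}$. We check that the gadget is efficient.

- For $F\subseteq I^-$, the definition of $\eta$ gives $n\mu[u_0,F]\le n\eta p^{|F|+1}/\ell=\eta p_F$.
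- For $F\subsetneq I^+$, (11) gives $n\mu[u_0,F]\le\lambda sM^rp_F\le\gamma s^2p_F$.
- For $F=I^+$, (12) gives $n\mu[u_0,F]\le2s^2p_F/(\lambda^5\eta)\le\gamma s^2p_F$.
- For nonempty one-sided $F$, (10) gives $\mu[F]\le M^rp_F/\ell\le\gamma p_F$.

By Lemma 8(b), every class is negligible. Hence the family $\mathcal P$ of all paths of length $r$ is negligible.

### Step 3: from paths back to edges

Fix $b$ and a $\pm1$-valued maximizer $x$ of $\Psi_E$. Define the $n\times n$ matrix
$$P(v,w)=\frac1k\sum_{e:\ e(1)=v,\ e(2)=w}b_{c(e)}\prod_{a\ge3}x_a(e(a)).$$
Then $\Psi_E(x)=\langle x_1,Px_2\rangle$.

On $\mathcal P$, use $x_1$ at both end vertices and $x_a$ at coordinate $a\ge3$ of every edge. The resulting sum is
$$\langle x_1,(PP^\top)^{r/2}x_1\rangle\ge\langle x_1,PP^\top x_1\rangle^{r/2}\ge\Psi_E(x)^r.$$
The first inequality is Jensen's inequality for the spectral measure of $PP^\top$, and the second is Cauchy–Schwarz. Averaging over $b$ gives
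$$\operatorname{val}(E)^r\le\operatorname{val}(\mathcal P)\le2^{O(r)}C^{-\Omega(1)}\le2^{O(r)}e^{-\Omega(Br)}.$$
So the cleaned hypergraph has value $O(e^{-\Omega(B)})$.

The edges deleted in Lemma 9 have small value. That value is at most 1, so it is at most its own $r$-th root, which is also $O(e^{-\Omega(B)})$. Adding the two bounds proves Theorem 2. ∎
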